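\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\NP}{$\mathcal{NP}$}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}

\title{A Short Proof that Clique Planarity is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In a clique-planar representation, the cliques of a given vertex partition are drawn as groups of overlapping translates of a rectangle, and the other edges as disjoint curves. Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Rutter proved that testing for such a representation is \NP-complete, even if all the cliques but one are single vertices. We give a short proof of this theorem. It replaces each rectangle by its left side, and needs no analysis of how an arbitrary group of rectangles is bounded.
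\end{abstract}

\section{Introduction}

The dense parts of a network are hard to read when every edge is drawn as a curve. The \emph{intersection-link representations} of Angelini et al.~\cite{ilr} address this by drawing the vertices as rectangles, so that the edges inside a clique can be shown by overlaps and only the edges between cliques need curves. The {\sc Clique Planarity} problem asks whether this can be done without crossings. The main theorem of~\cite{ilr} is that the problem is \NP-complete, already for instances with one non-trivial clique.

The proof in~\cite{ilr} (we refer to the arXiv version throughout) rests on a description of the outer boundary of any family of pairwise-intersecting translates of a rectangle. It shows that two rectangles cannot alternate along the boundary and, by three claims about corners, that no rectangle appears three times. It infers that the rectangles appear as a subsequence of $u_1,\dots,u_k,\dots,u_2$, for some ordering.\footnote{This inference needs a further argument: the cyclic sequence $a,b,a,c,d,c,e,f,e$ has no alternation and no symbol occurring three times, but is not of the required form.} This is used to redraw every representation in a canonical form, with the squares of each clique along a diagonal. Two arguments with separating lines then turn a canonical representation into a planar drawing in which each clique has become a path. The outcome is an equivalence with a variant of {\sc Clustered Planarity}, to which {\sc Hamiltonian Path} is reduced.

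Later work builds on this equivalence. Angelini et al.~\cite{paths} study the replacement of cliques by paths in topological graphs, and Da Lozzo et al.~\cite{exact} give exact algorithms and prove hardness for three cliques. Both take the equivalence from~\cite{ilr}, and we know of no other proof of it.

Our contribution is a direct way from an arbitrary representation to the planar drawing. The proof is organized as follows.

\begin{itemize}
\item In Section~\ref{se:model} we assign each covered point to the rightmost rectangle containing it, and observe that it can slide to the left side of that rectangle without changing its assignment. This observation replaces the boundary analysis, the canonical redrawing, and the separating lines.
\item In Section~\ref{se:hardness} we deduce that joining the vertices of each clique from left to right gives a planar graph, and we prove the theorem. Clustered graphs are not needed.
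\end{itemize}

Two constructions are taken from~\cite{ilr} and proved here in full: the staircase of squares that turns a path back into a clique, and the instance used in the reduction, which we verify by counting edges. The equivalence in Lemma~\ref{le:paths} is also theirs; the proof of its forward direction is what is new. That proof borrows two familiar ideas, namely painting overlapping shapes in a fixed order to make them disjoint, and drawing vertices as parallel segments, as in visibility representations~\cite{tt,wismath}. Section~\ref{se:conclusions} contains closing remarks.

\section{The Intersection-Link Model}\label{se:model}

An instance is a pair $(G,S)$, where $G$ is a simple graph and $S$ is a partition of $V(G)$ into cliques. An edge between two different cliques is a \emph{link-edge}. The \emph{link graph} $L$ consists of $V(G)$ and the link-edges. A \emph{clique-planar representation} of $(G,S)$ maps each vertex $v$ to a translate $R(v)$ of a closed axis-aligned rectangle $\mathcal R$, and each link-edge $(u,v)$ to a simple curve from the boundary of $R(u)$ to that of $R(v)$, so that:

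\begin{itemize}
\item $R(u)$ meets $R(v)$ exactly when $u$ and $v$ are in the same clique of $S$; and
\item the curves are pairwise disjoint and avoid the interiors of the rectangles.
\end{itemize}

The pair $(G,S)$ is \emph{clique-planar} if it has such a representation. As in~\cite{ilr}, different rectangles are required to have no collinear sides, so their union is bounded by disjoint simple polygons. We may assume that a curve meets the rectangles only at its ends, and that each end lies on just one rectangle. Indeed, a curve touching these polygons can be pushed slightly off them, and an end lying where two boundaries cross can be moved slightly along its own rectangle.

Denote the left side of $R(v)$ by $\ell(v)$, and order the rectangles from left to right by their left sides. A vertex $v$ \emph{owns} a point $p$ if $R(v)$ is the rightmost rectangle containing $p$. We have the following.

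\begin{lemma}\label{le:slide}
If $v$ owns $p$, then $v$ owns every point of $\ell(v)$ and of the horizontal segment from $p$ to $\ell(v)$.
\end{lemma}

\begin{proof}
Both segments lie in $R(v)$. Let $R(w)$ come after $R(v)$ in the order. Then $R(w)$ misses $\ell(v)$. Since the widths are equal, the right side of $R(w)$ is to the right of $p$. Hence, if $R(w)$ met the horizontal segment, it would contain $p$, and $v$ would not own $p$.
\end{proof}

\section{Hardness of Clique Planarity}\label{se:hardness}

This section is devoted to the proof of the following theorem.

\begin{theorem}[Angelini et al.~\cite{ilr}]\label{th:main}
{\sc Clique Planarity} is \NP-complete. It remains so for the instances $(G,S)$ in which exactly one clique of $S$ has more than one vertex.
\end{theorem}

Besides elementary facts on plane graphs, we use two classical results. First, in polynomial time one can test a graph for planarity and find a planar embedding if there is one~\cite{ht}. Second, {\sc Hamiltonian Path} is \NP-complete for biconnected planar graphs, and even for triconnected cubic ones; see~\cite{gjt} and~\cite[Problem GT39]{gj}.

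A \emph{path completion} of $(G,S)$ is a graph obtained from the link graph $L$ by adding, for each $s\in S$, a path whose vertex set is $s$.

\begin{lemma}\label{le:paths}
A pair $(G,S)$ is clique-planar if and only if it has a planar path completion.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[fill=black!5] (0,0) rectangle (3,1.6);
\draw[fill=black!15] (0.8,0.9) rectangle (3.8,2.5);
\draw[fill=black!25] (1.8,0.4) rectangle (4.8,2);
\node at (0.4,0.45) {$u$};
\node at (1.3,1.7) {$v$};
\node at (3.3,1.2) {$w$};
\draw (3,0.2) to[out=0,in=150] (4.2,-0.1);
\draw (3.8,2.25) to[out=0,in=210] (4.9,2.6);
\draw (4.8,1.6) to[out=0,in=140] (5.6,1.3);
\node at (2.4,-0.6) {(a)};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw[very thick] (0,0)--(0,1.6) (0,0.2)--(3,0.2);
\draw[very thick] (0.8,0.9)--(0.8,2.5) (0.8,2.25)--(3.8,2.25);
\draw[very thick] (1.8,0.4)--(1.8,2) (1.8,1.6)--(4.8,1.6);
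\draw[dashed] (0,1.1)--(0.8,1.1) (0.8,1.3)--(1.8,1.3);
\draw (3,0.2) to[out=0,in=150] (4.2,-0.1);
\draw (3.8,2.25) to[out=0,in=210] (4.9,2.6);
\draw (4.8,1.6) to[out=0,in=140] (5.6,1.3);
\node at (2.4,-0.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A clique with three incident link-edges; points are shaded according to their owner. (b) Its combs (thick) and bridges (dashed).}
\label{fig:combs}
\end{figure}

\begin{proof}
Suppose that $(G,S)$ has a clique-planar representation; refer to Fig.~\ref{fig:combs}. The \emph{comb} of a vertex $v$ is the tree formed by $\ell(v)$ and by the horizontal segments that join $\ell(v)$ to the ends of curves on $R(v)$. These ends lie in no other rectangle, so $v$ owns them. It also owns $\ell(v)$ and hence, by Lemma~\ref{le:slide}, its whole comb. Thus the combs are pairwise disjoint, and the curves meet them only at their ends.

Let $u$ immediately precede $v$ in the left-to-right order of a clique $s$. Since $R(u)$ and $R(v)$ overlap, we can join $\ell(u)$ to $\ell(v)$ by a horizontal segment inside $R(u)$, at a height where no curve ends. Call it a \emph{bridge}. Its inner points are owned by $u$, because the later rectangles of $s$ lie to their right and the rectangles of other cliques miss $R(u)$. So these points avoid the other bridges and the combs of the vertices other than $u$. By the choice of the height, they also avoid the comb of $u$ and the curves.

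Therefore the combs, bridges, and curves form a plane graph. Contracting each comb to a vertex gives a planar path completion.

Conversely, take a planar polygonal drawing of a path completion, and let $n=|V(G)|$. Enclose the path $v_1,\dots,v_k$ of each clique $s$ in a thin closed topological disk $D_s$, so that the disks are disjoint and each link-edge meets them only in an initial and a final piece. Walking clockwise around $D_s$, along one side of the path and back along the other, we cross consecutive, possibly empty, groups of link-edges incident to $v_1,\dots,v_k,v_k,\dots,v_1$.

Represent $v_i$ by the square $Q_i=[i,i+n]^2$. These $k\le n$ squares pairwise overlap and have no collinear sides. Their union is bounded by a simple polygon that visits, clockwise, the upper-left corners of $Q_1,\dots,Q_k$ and then the lower-right corners of $Q_k,\dots,Q_1$; each of these corners lies in one square only. Erase the interior of each $D_s$ and put there a small copy of its squares, using one scale for all the cliques and avoiding collinear sides. The link-edges reach the boundary of $D_s$ in the same cyclic order as the corners of their squares appear on the polygon. Hence they extend disjointly, through the annulus between the two, to points of their squares near these corners. Finally, scale the two axes so that the squares become translates of $\mathcal R$.
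\end{proof}

We can now prove the theorem.

\begin{proof}[of Theorem~\ref{th:main}]
By Lemma~\ref{le:paths}, the problem is in \NP: guess a path completion and test it for planarity.

For the hardness, let $H$ be a biconnected planar graph, and embed it in the plane. Every face, including the outer one, is bounded by a cycle; insert in it a new vertex adjacent to all the vertices of this cycle. The result is a simple plane triangulation $T$ that contains $H$ as an induced subgraph. Let $L$ be obtained from $T$ by subdividing each edge of $H$ once, so that $V(H)$ is independent in $L$. Let $G$ be obtained from $L$ by making $V(H)$ a clique, and let $S$ consist of $V(H)$ and of one singleton for each other vertex. This takes polynomial time, and $L$ is the link graph of $(G,S)$.

The path completions of $(G,S)$ are the graphs $L+P$, where $P$ is any path with vertex set $V(H)$. If every edge of $P$ is in $H$, then $L+P$ arises from $T$ by doubling and subdividing edges, so it is planar. If an edge $e$ of $P$ is not in $H$, then it is not in $T$ either, and $L+P$ contains a subdivision of $T+e$. The latter is a simple graph with $3|V(T)|-5$ edges, so $L+P$ is not planar. By Lemma~\ref{le:paths}, the pair $(G,S)$ is clique-planar if and only if $H$ has a Hamiltonian path.
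\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We proved the \NP-completeness of {\sc Clique Planarity} by reading the path of each clique off the left-to-right order of its rectangles. The forward direction of Lemma~\ref{le:paths} never uses that the heights are equal. Hence the lemma and Theorem~\ref{th:main} also hold when the rectangles share their width but their heights may be chosen freely. Two questions remain, both related to the question on other shapes raised in~\cite{ilr}.

\begin{enumerate}
\item For which convex shapes, used by translation, does Lemma~\ref{le:paths} hold?
\item Which graphs take the place of the paths when the vertices are squares of arbitrary sizes?
\end{enumerate}

\end{document}
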